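\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,placeins}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
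\newcommand{\mm}{\mathfrak m}

\title{\textbf{Almost Linearly Many Barycentric Cuts\\ and a Seven-Cut Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every convex body in $\R^n$ has an interior point that is the centroid of more than $n/(8\log_2^2n)$ hyperplane sections. The best bound previously known in all large dimensions was five. For $n\ge4$ we also find a point that is the centroid of at least seven sections. This establishes Gr\"unbaum's conjecture in dimensions five and six.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $K\subset\R^n$ be a \emph{convex body}, so that $K$ is compact, convex, and has interior points. If an affine hyperplane $H$ meets $\inte K$, the section $K\cap H$ has a centroid $c(K\cap H)$ with respect to $(n-1)$-dimensional Lebesgue measure. We call $H$ \emph{barycentric at $p$} when this centroid is $p$, and denote the set of all such unoriented hyperplanes by $\mathcal B_K(p)$. This paper concerns the number
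\[
 \beta(n):=\min_K\ \sup_{p\in\inte K}\#\mathcal B_K(p).
\]
The following conjecture goes back to a question of Gr\"unbaum \cite{Gru61}.

\begin{conjecture}[Gr\"unbaum's conjecture]\label{conj}
For every $n\ge2$, one has $\beta(n)\ge n+1$.
\end{conjecture}

Neither of the two natural candidates for $p$ can give a bound that grows with $n$. The centroid of $K$ may carry only one barycentric hyperplane when $n\ge3$ \cite{MTY,WXY}. The other candidate is the Tukey median, the point of maximal halfspace depth, which Gr\"unbaum used in an attempted proof \cite[\S6.2]{Gru63}. Pat\'akov\'a, Tancer, and Wagner \cite{PTW} found the error in that proof. They showed that the median carries at least three barycentric hyperplanes for $n=2$ and at least four for $n\ge3$.

Jiao and Zhu \cite{JZ} recently proved that these two numbers are sharp. By moving the point slightly away from the median, they also obtained the \emph{five-cut theorem}
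\[
 \beta(n)\ge5,\qquad n\ge3,
\]
and with it the conjecture for $n=4$.

A second approach is purely topological. Set
\[
 \kappa(n):=\min_{f}\ \sup_{y\in\Sph^n}\#f^{-1}(y),
\]
where $f$ ranges over all continuous maps $\RP^n\to\Sph^n$. Karasev \cite{Kar11} and Blagojevi\'c and Karasev \cite{BK} observed that $\beta(n)\ge\kappa(n)$. A construction of Gromov \cite[p.~447]{Gro} gives $\kappa(n)\le4n$.

\begin{problem}[{The multiplicity problem; \cite[Section~1]{Kar11}}]\label{prob}
Estimate $\kappa(n)$. Is it bounded below by a positive multiple of $n$?
\end{problem}

The known lower bounds for $\kappa(n)$ come from Stiefel--Whitney classes and depend on the binary expansion of $n$ \cite{Kar10,Kar11,BK}. They reach $n/2+1$ when $n=2^l-2$. When $n=2^l-1$ these classes vanish, and those papers give only $\kappa(n)\ge2$. In particular, it was not known whether $\beta(n)$ tends to infinity. Table~\ref{tab} compares the earlier bounds with ours.

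\begin{table}[htbp]
\centering
\caption{Lower bounds for the number of barycentric hyperplanes at a free point.}
\label{tab}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}p{0.13\textwidth}Xp{0.2\textwidth}@{}}
\toprule
Year & Result & Reference\\
\midrule
1961 & The bound $\beta(n)\ge n+1$ is proposed. & \cite{Gru61}\\
2011, 2016 & $\beta(n)\ge n/2+1$ for $n=2^l-2$. & \cite{Kar11,BK}\\
2022 & $\beta(2)\ge3$, and $\beta(n)\ge4$ for $n\ge3$. & \cite{PTW}\\
2026 & $\beta(n)\ge5$ for $n\ge3$. & \cite{JZ}\\
 & $\beta(n)>n/(8\log_2^2n)$ for all $n$. & Theorem~\ref{main-growth}\\
 & $\beta(n)\ge7$ for $n\ge4$. & Theorem~\ref{main-seven}\\
\bottomrule
\end{tabularx}
\end{table}
\FloatBarrier

\medskip\noindent
\textbf{Main results.}
We first replace the constant five by an almost linear function of the dimension.

\begin{maintheorem}[Theorem~\ref{thm:growth}]\label{main-growth}
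For every $n\ge2$,
\[
 \beta(n)\ge\kappa(n)>\frac{n}{8(\log_2n)^2}.
\]
\end{maintheorem}

Thus the bounds proposed in Conjecture~\ref{conj} and Problem~\ref{prob} hold in every dimension up to a factor $O(\log^2n)$. This estimate is useful only for large $n$. A separate argument improves the five-cut theorem in every dimension from four on.

\begin{maintheorem}[Theorem~\ref{thm:seven}]\label{main-seven}
If $n\ge4$, then $\beta(n)\ge7$.
\end{maintheorem}

\begin{maincorollary}[Corollary~\ref{cor:six}]
Conjecture~\ref{conj} holds for $n=5$ and $n=6$, and hence for all $n\le6$.
\end{maincorollary}

No smoothness or genericity of $K$ is assumed in these results. We do not prove the full conjecture for any $n\ge7$.

The proof of Theorem~\ref{main-growth} uses the binary-tree configurations of Hung \cite{Hung}, which Karasev \cite{Kar10} applied to multiplicity questions. We reduce the problem to a Borsuk--Ulam theorem for an elementary abelian $2$-group acting on a product of spheres; see \cite{Crabb} for mod-$2$ theorems of this type. We then detect the obstruction in Morava $E$-theory of height about $\log_2n$, where even binomial coefficients need not vanish. The idea of using complex-oriented cohomology for this purpose comes from the nonimmersion theorems of Astey \cite{Astey} and Davis \cite{Davis}.

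For Theorem~\ref{main-seven}, we show that a counterexample would give a retraction of a ball onto its boundary. Pardon \cite{Pardon} used this strategy for concurrent normals. Our retraction is built from a distinguished component of the negative set of an odd function.

\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:map} collects the facts about section centroids that we need. Section~\ref{sec:BU} proves the Borsuk--Ulam theorem, and Section~\ref{sec:growth} deduces Theorem~\ref{main-growth}. Section~\ref{sec:seven}, which depends only on Section~\ref{sec:map}, proves Theorem~\ref{main-seven}.

\section{Section centroids and halfspace volumes}\label{sec:map}

The set $\mathcal B_K(p)$ is both a fiber of a map between $n$-manifolds and, up to sign, the critical set of a function on a sphere. We use both descriptions.

\subsection{The section-centroid map}

As in \cite{JZ}, let $\mathcal A_K$ be the smooth $n$-manifold of unoriented hyperplanes that meet $\inte K$, and put
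\[
 \Gamma_K:\mathcal A_K\to\inte K,\qquad \Gamma_K(H):=c(K\cap H).
\]
Then $\mathcal B_K(p)=\Gamma_K^{-1}(p)$.

\begin{lemma}\label{lem:lip}
The map $\Gamma_K$ is locally Lipschitz and proper.
\end{lemma}

\begin{proof}
Given $H_0\in\mathcal A_K$, choose coordinates $x=(x',x_n)$ in which $H_0=\{x_n=0\}$ and $2r_0B^n\subset K\subset r_1B^n$, where $B^n$ is the unit ball and $r_0>0$. For $\zeta=(y,s)$ with $|s|<r_0$, let $H_\zeta=\{x_n=\ip{y}{x'}+s\}$, and let $K_\zeta\subset\R^{n-1}$ be the projection of $K\cap H_\zeta$.

Take two such parameters with $\lambda:=(r_1+1)|\zeta-\zeta'|/r_0\le1$. For $x\in K\cap H_\zeta$, convexity shows that $K$ contains the ball of radius $\lambda r_0$ about $(1-\lambda)x+\lambda(0,s)\in H_\zeta$. This ball contains the point of $H_{\zeta'}$ over $(1-\lambda)x'$. Hence $(1-\lambda)K_\zeta\subset K_{\zeta'}$, and the same holds with $\zeta$ and $\zeta'$ exchanged. Therefore
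\[
 \vol_{n-1}(K_\zeta\mathbin\triangle K_{\zeta'})=O(|\zeta-\zeta'|).
\]
It follows that the volume and centroid of $K_\zeta$, and so those of $K\cap H_\zeta$, are Lipschitz near $\zeta=0$.

The hyperplanes meeting a given compact subset of $\inte K$ form a compact subset of $\mathcal A_K$. Since $\Gamma_K(H)\in H$, the map is proper.
\end{proof}

\begin{proposition}[{\cite[Theorem~3.3]{Kar11}; \cite[Theorem~1.13]{BK}}]\label{prop:reduction}
One has $\beta(n)\ge\kappa(n)$.
\end{proposition}

\begin{proof}
Sending a hyperplane to its normal line makes $\mathcal A_K$ an open interval bundle over $\RP^{n-1}$, homeomorphic to the tautological line bundle. Its one-point compactification is $\RP^n$. The proper map $\Gamma_K$ thus extends to a continuous map $\RP^n\to\Sph^n$, whose only new fiber is a single point.
\end{proof}

\subsection{Approximation by odd Morse functions}

For $p\in\inte K$, define an odd function on $\Sph^{n-1}$ by
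\[
 f_p(u):=\vol\bigl(K\cap\{x:\ip{x-p}{u}\ge0\}\bigr)-\tfrac12\vol(K).
\]
By \cite[Proposition~1.11]{PTW} and its proof, or by \cite[Lemma~2.1]{WXY}, this function is $C^1$, and
\begin{equation}\label{eq:grad}
 \nabla f_p(u)=\vol_{n-1}(K\cap H)\,\bigl(\Gamma_K(H)-p\bigr),\qquad H=p+u^\perp.
\end{equation}
So the antipodal pairs of critical points of $f_p$ correspond to the elements of $\mathcal B_K(p)$. Also, $p\mapsto f_p$ is continuous into $C^1(\Sph^{n-1})$.

\begin{lemma}\label{lem:morse}
Suppose that $\#\mathcal B_K(p)\le6$ for every $p\in\inte K$. Then every $f_p$ is a uniform limit of smooth odd Morse functions with at most ten critical points.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lip}, Rademacher's theorem, and the area formula, almost every $p$ has the following property: at each point of $\Gamma_K^{-1}(p)$, the map $\Gamma_K$ is differentiable with invertible differential. It suffices to treat such $p$.

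Let $u_0$ be a critical point of $f_p$. In \eqref{eq:grad}, the first factor is continuous and positive. The second vanishes at $u_0$ and has injective differential there. Thus $f_p$ is twice differentiable at $u_0$ with nondegenerate Hessian. In a chart centered at $u_0$,
\[
 f_p(y)=f_p(0)+q(y)+r(y),\qquad r=o(|y|^2),\quad dr=o(|y|),
\]
where $q$ is a nondegenerate quadratic form.

Let $\psi$ be a smooth function supported in the unit ball and equal to $1$ near $0$. Subtracting $\psi(y/\eps)r(y)$ changes the differential by $o(1)|y|$ as $\eps\to0$, and only where $|y|\le\eps$. For small $\eps$ it therefore creates no critical point. Make this change antisymmetrically at every critical pair. Then take a sufficiently close smooth $C^1$-approximation that is unchanged near the critical points, and pass to its odd part. The result is an odd Morse function $\varphi$, arbitrarily close to $f_p$, with at most six critical pairs.

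The number of these pairs is odd; compare the degree computation in \cite[Lemma~4.2]{JZ}. Indeed, $\nabla\varphi(-u)=\nabla\varphi(u)\in u^\perp$. Hence $\nabla\varphi$ is a transverse section of the orthogonal complement $\gamma^\perp$ of the tautological bundle $\gamma$ over $\RP^{n-1}$, and $w_{n-1}(\gamma^\perp)=w_1(\gamma)^{n-1}\ne0$. So there are at most five pairs.
\end{proof}

\section{A Borsuk--Ulam theorem for products of spheres}\label{sec:BU}

Fix integers $j,M\ge1$. Let $\Pi=\{\pm1\}^{j+1}$, with coordinate characters $\chi_0,\dots,\chi_j$ and character group $\widehat\Pi$. Let $A_a\subset\widehat\Pi$ be generated by $\chi_1,\dots,\chi_a$, with $A_0=\{1\}$. Regarding characters as one-dimensional real representations, set
\[
 W_a:=\bigoplus_{\chi\in A_{a-1}}\chi_a\chi,\qquad
 L_a:=\chi_0\otimes W_a\otimes\CC^M\qquad(1\le a\le j),
\]
and
\[
 W:=W_1\oplus\dots\oplus W_j,\qquad X:=S(L_1)\times\dots\times S(L_j).
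\]
Here $S(L_a)$ is the unit sphere of $L_a$. We will show that for large $M$ every equivariant map $X\to W\otimes\CC^{M+j}$ has a zero.

\subsection{Euler classes and level structures}

Put $h=j+1$, and let $\Bbbk$ be an algebraic closure of $\mathbb F_2$. Let $F$ be the Lubin--Tate universal deformation of a formal group law of height $h$ over $\Bbbk$. It is defined over a power series ring $E^0$ in $h-1$ variables over the Witt vectors of $\Bbbk$. Its $2$-series $[2](z)=z+_Fz=2z+\cdots$ has Weierstrass degree $2^h$.

The corresponding Morava $E$-theory is a commutative, even, $2$-periodic, complex-oriented cohomology theory with formal group law $F$. By periodicity we place all Thom and Euler classes in degree zero. Write $E^*_\Pi(Y)=E^*(E\Pi\times_\Pi Y)$, and let $e(\chi)\in E^0(B\Pi)$ be the Euler class of $\chi\otimes\CC$. Then
\[
 e(\chi\chi')=e(\chi)+_Fe(\chi').
\]
We quote two standard results.

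\begin{theorem}[{\cite[Section~5]{HKR}}]\label{thm:HKR}
The ring $E^*(B\Pi)$ is concentrated in even degrees, and
\[
 R:=E^0(B\Pi)=E^0[[t_0,\dots,t_j]]\big/\bigl([2](t_0),\dots,[2](t_j)\bigr),\qquad t_a=e(\chi_a).
\]
\end{theorem}

Let $A$ be a complete Noetherian local $E^0$-algebra with residue field $\Bbbk$. A \emph{level structure} over $A$ is a homomorphism $\phi:\widehat\Pi\to(\mm_A,+_F)$ such that $\prod_{\chi}(z-\phi(\chi))$ divides $[2](z)$ in $A[[z]]$.

\begin{theorem}[{\cite[Proposition~4.3]{Dri}}]\label{thm:Dri}
There is a universal level structure $\phi$. It is defined over a complete regular local ring $(D,\mm)$, finite and flat over $E^0$, in which $\phi(\chi_0),\dots,\phi(\chi_j)$ is a regular system of parameters.
\end{theorem}

The ring $R$ carries the universal homomorphism $\chi\mapsto e(\chi)$, and $D$ is obtained by imposing the divisibility condition. We thus have a surjection $\pi:R\to D$ with $\pi(e(\chi))=\phi(\chi)$. We use the same symbol for an element of $R$ and its image in $D$.

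The associated graded ring of $D$ is a polynomial ring $\Bbbk[\tau_0,\dots,\tau_j]$. For nonempty $J\subset\{0,\dots,j\}$, the initial form of $e(\prod_{a\in J}\chi_a)$ is $\sum_{a\in J}\tau_a$. In particular, the $e(\chi)$ are $2^h$ distinct elements of the domain $D$.

Define $U_0:=e(\chi_0)$ and, for $1\le a\le j$,
\[
 U_a:=\prod_{\chi\in A_{a-1}}e(\chi_0\chi_a\chi),\qquad
 V_a:=\prod_{\chi\in A_{a-1}}e(\chi_a\chi).
\]
The Euler classes of $L_a$ and $W\otimes\CC$ are $U_a^M$ and $V_1\cdots V_j$, respectively. Finally, put
\[
 \Delta:=\prod_{\chi\ne1}e(\chi)=U_0U_1\cdots U_j\,V_1\cdots V_j.
\]
We write $x\sim y$ when $x$ is a unit multiple of $y$.

\begin{lemma}\label{lem:identities}
\leavevmode
\begin{enumerate}
\item[(i)] In $D$, one has $\Delta\sim2$.
\item[(ii)] In $D$, one has $V_a\sim U_a-U_0\cdots U_{a-1}$ for $1\le a\le j$.
\item[(iii)] In $R$, one has $\Delta\cdot\ker\pi=0$.
\end{enumerate}
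\end{lemma}

\begin{proof}
(i) Comparing Weierstrass degrees gives $[2](z)\sim\prod_\chi(z-e(\chi))$ in $D[[z]]$. Now compare the coefficients of $z$.

(ii) Let $\psi(z)=\prod_{\chi\in A_{a-1}}(z+_Fe(\chi))$. This series takes the value $U_0\cdots U_{a-1}$ at each of the $2^{a-1}$ distinct points $e(\chi_0\chi)$, $\chi\in A_{a-1}$. It reduces to $z^{2^{a-1}}$ modulo $\mm$. Since $D$ is a complete local domain, it follows that
\[
 \psi(z)-U_0\cdots U_{a-1}\sim\prod_{\chi\in A_{a-1}}\bigl(z-e(\chi_0\chi)\bigr).
\]
Substitute $z=e(\chi_0\chi_a)$, where $\psi$ takes the value $U_a$. Because $s-t\sim s-_Ft$ for $s,t\in\mm$, the factor indexed by $\chi$ becomes a unit multiple of $e(\chi_a\chi)$.

(iii) Each endomorphism $\alpha$ of $\widehat\Pi$ gives an $E^0$-algebra map $\pi_\alpha:R\to D$ with $e(\chi)\mapsto\phi(\alpha\chi)$. By Weierstrass division, an element of $R$ is represented by a polynomial over $E^0\subset D$ of degree less than $2^h$ in each $t_a$. The maps $\pi_\alpha$ evaluate this polynomial on the whole grid $\phi(\widehat\Pi)^h$, whose sides have $2^h$ points. Hence they are jointly injective.

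If $\alpha$ is not invertible, then $\pi_\alpha(\Delta)=0$. If it is invertible, then $\phi\circ\alpha$ is a level structure, so $\pi_\alpha$ factors through $\pi$. Every $\pi_\alpha$ therefore annihilates $\Delta\cdot\ker\pi$.
\end{proof}

\subsection{From Euler classes to integer polynomials}

Let $I=(U_1^M,\dots,U_j^M)\subset D$. Consider the graded ring
\[
 \mathcal R:=\mathbb Z[Z_0,\dots,Z_j]/(Z_1^M,\dots,Z_j^M),\qquad
 \deg Z_0=1,\quad\deg Z_a=2^{a-1}\ \ (a\ge1),
\]
and the homomorphism $\rho:\mathcal R\to D/I$ given by $Z_a\mapsto U_a$. The elements
\[
 Q:=\prod_{a=1}^j(Z_a-Z_0\cdots Z_{a-1}),\qquad \Theta:=Z_0Z_1\cdots Z_j\,Q
\]
are homogeneous. By Lemma~\ref{lem:identities},
\begin{equation}\label{eq:rho}
 \rho(Q)\sim V_1\cdots V_j,\qquad \rho(\Theta)\sim\Delta\sim2\qquad\text{in }D/I.
\end{equation}

\begin{lemma}\label{lem:divisible}
The sequence $U_1^M,\dots,U_j^M$ is regular in $D$. Moreover, if $P\in\ker\rho$ is homogeneous, then
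\[
 \Theta^iP\in2^{i+1}\mathcal R\qquad\text{for every }i\ge0.
\]
\end{lemma}

\begin{proof}
Let $\bar U_a$ be the initial form of $U_a$. It has degree $\deg Z_a$, involves only $\tau_0,\dots,\tau_a$, and is monic of that degree in $\tau_a$. Thus $\bar U_0,\dots,\bar U_j$ is a homogeneous system of parameters of $\Bbbk[\tau]$. Consequently it is a regular sequence, $\Bbbk[\bar U]$ is a polynomial ring, and $\Bbbk[\tau]$ is free over $\Bbbk[\bar U]$.

Elements of a Noetherian local ring whose initial forms are a regular sequence are themselves a regular sequence, and those forms generate the initial ideal of the ideal they generate \cite{VV}. This proves the first assertion. It also shows that the initial ideal of $I$ is $(\bar U_1^M,\dots,\bar U_j^M)$.

Now let $P\in\ker\rho$ have degree $d$. Represent it by a polynomial in which the exponents of $Z_1,\dots,Z_j$ are less than $M$. Then $P(U)\in I\cap\mm^d$, and its class in $\mm^d/\mm^{d+1}$ is $P(\bar U)$. This class lies in the initial ideal of $I$. By freeness, it lies in $(\bar U_1^M,\dots,\bar U_j^M)\Bbbk[\bar U]$. The restriction on the exponents then forces every coefficient of $P$ to vanish in $\Bbbk$. Hence $P=2P'$ for a homogeneous $P'\in\mathcal R$.

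By \eqref{eq:rho}, $\rho(\Theta P')\sim\rho(2P')=0$. So $\Theta P'$ is again a homogeneous element of $\ker\rho$. Since $\Theta^{i+1}P=2\,\Theta^i(\Theta P')$, the claim follows by induction on $i$.
\end{proof}

\subsection{The obstruction on the product of spheres}

Each class $U_a^M$ restricts to zero on $X$. The next lemma gives a converse, at the cost of a small power of $\Delta$.

\begin{lemma}\label{lem:kernel}
If $x\in R$ restricts to zero in $E^0_\Pi(X)$, then $\Delta^{j-1}x\in(U_1^M,\dots,U_j^M)R$.
\end{lemma}

\begin{proof}
For an $R$-module $N$, let $H_q(N)$ be the Koszul homology of $U_1^M,\dots,U_j^M$ with coefficients in $N$. By Lemma~\ref{lem:identities}(iii), multiplication by $\Delta$ on $R$ factors through $R$-linear maps $R\to D\to R$. By Lemma~\ref{lem:divisible}, $H_q(D)=0$ for $q>0$. Hence
\begin{equation}\label{eq:koszul}
 \Delta\cdot H_q(R)=0\qquad(q>0).
\end{equation}

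Let $S^{L_a}$ be the one-point compactification of $L_a$, and let $C_a$ be the mapping cone of the inclusion $S^0\to S^{L_a}$. The cofiber sequence
\[
 S(L_a)_+\longrightarrow S^0\longrightarrow S^{L_a}
\]
identifies $C_a$ equivariantly with $\Sigma S(L_a)_+$. Up to sign, it identifies the collapse $C_a\to C_a/S^{L_a}=S^1$ with the suspension of the first arrow. Thus $C:=C_1\wedge\dots\wedge C_j\simeq\Sigma^jX_+$.

Let $C^q\subset C$ be the union of the smash products in which at least $q$ of the factors $C_a$ are replaced by $S^{L_a}$. Then $C=C^0\supset\dots\supset C^j\supset C^{j+1}=*$, and
\[
 C^q/C^{q+1}=\bigvee_{\substack{J\subset\{1,\dots,j\}\\|J|=q}}\Sigma^{j-q}S^{L_J},\qquad L_J:=\bigoplus_{a\in J}L_a.
\]

Apply reduced Borel $E$-cohomology. This finite filtration gives a spectral sequence of $R$-modules with columns $q=0,\dots,j$, in which $d_r$ lowers $q$ by $r$. On the first page, each wedge summand contributes a free $E^*(B\Pi)$-module on its Thom class. The differential $d_1$ is induced by the inclusions $S^{L_{J\setminus\{a\}}}\to S^{L_J}$, with the boundary signs of a cube. Each such inclusion multiplies Thom classes by $U_a^M$. The first page is therefore the Koszul complex, and column $q$ of the second page is $H_q(R)$, shifted and made periodic.

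The quotient map $C\to C^0/C^1=S^j$ induces, up to sign, the restriction $R\to E^0_\Pi(X)$. Its kernel consists of the classes in column $0$ that are eventually hit by differentials. So the kernel is the last term of a filtration
\[
 (U_1^M,\dots,U_j^M)R=N_1\subset N_2\subset\dots\subset N_j,
\]
where $N_r/N_{r-1}$ is the image of $d_r$, a subquotient of $H_r(R)$. By \eqref{eq:koszul}, $\Delta N_r\subset N_{r-1}$ for $2\le r\le j$. This proves the lemma.
\end{proof}

\begin{theorem}\label{thm:BU}
If $M\ge2^j(j+1)^2$, then every continuous $\Pi$-equivariant map $X\to W\otimes\CC^{M+j}$ has a zero.
\end{theorem}

\begin{proof}
Suppose not. Then the Euler class $(V_1\cdots V_j)^{M+j}$ restricts to zero on $X$. By Lemma~\ref{lem:kernel} and \eqref{eq:rho}, the homogeneous element $P=\Theta^{j-1}Q^{M+j}$ lies in $\ker\rho$. Put
\[
 i=\frac{j(j-1)}2,\qquad q=i+j-1,\qquad N=M+j+q.
\]
Lemma~\ref{lem:divisible} gives
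\begin{equation}\label{eq:contradiction}
 \Theta^iP=(Z_0\cdots Z_j)^q\prod_{a=1}^j(Z_a-Z_0\cdots Z_{a-1})^N\in2^{i+1}\mathcal R.
\end{equation}

Expand the product, choosing the second summand $s_a$ times from the $a$-th factor. The resulting monomial has coefficient $\pm\prod_a\binom N{s_a}$. For $1\le a\le j$, its exponent of $Z_a$ is
\begin{equation}\label{eq:exponent}
 q+N-s_a+s_{a+1}+\dots+s_j.
\end{equation}
These exponents determine $s_j,\dots,s_1$ in turn, so different choices give different monomials.

Define $l$ by $2^l\le N<2^{l+1}$. Since $N\ge M$, we have $2^{l+1-j}>(j+1)^2$. Choose the integers $s_a=2^{l+1-a}\le N$. Then \eqref{eq:exponent} equals
\[
 q+N-s_j=M+(j^2+2j-2)-2^{l+1-j}<M
\]
for every $a$. So this monomial belongs to the monomial $\mathbb Z$-basis of $\mathcal R$.

By Kummer's theorem, the exponent of $2$ in $\binom N{s_a}$ is the number of carries when $s_a$ and $N-s_a$ are added in base two. A carry can come only from the positions $l+1-a,\dots,l-1$, so there are at most $a-1$ carries. The exponent of $2$ in our coefficient is therefore at most $\sum_{a=1}^j(a-1)=i$. This contradicts \eqref{eq:contradiction}.
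\end{proof}

\section{An almost linear lower bound}\label{sec:growth}

We now use $X$ to parametrize families of $2^j$ points. A few additional equations make such a family one of the binary-tree configurations of \cite{Hung,Kar10}, whose points are distinct.

\begin{proposition}\label{prop:even}
Let $j\ge1$ and $M\ge2^j(j+1)^2$. Every continuous map $\Phi:\R^{2M}\to\R^{2M+1}$ with $\Phi(-v)=\Phi(v)$ takes the same value at $2^j$ distinct points.
\end{proposition}

\begin{proof}
Write $\Pi=\{\pm1\}\times G$ with $G=\{\pm1\}^j$, and view $\chi_1,\dots,\chi_j$ as the coordinate functions on $G$. Then $W$ is the space of real functions on $G$ with mean zero, and $W_a$ consists of the functions of the form
\[
 g\longmapsto g_a\,\psi(g_1,\dots,g_{a-1}).
\]
A point of $X$ is thus a tuple $w=(w_1,\dots,w_j)$, where $w_a:G\to\R^{2M}$ has this form and $|w_a|^2$ has mean $1$. The group $G$ translates the argument, and the first factor of $\Pi$ acts by $w\mapsto-w$.

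Set $v_w(g)=\sum_{a=1}^j3^{-a}w_a(g)$. Assign to $w$ the function
\begin{equation}\label{eq:test}
 g\longmapsto\bigl(\Phi(v_w(g)),\,|w_1(g)|^2,\dots,|w_j(g)|^2\bigr)
\end{equation}
minus its mean. Since $\Phi$ is even, this is a continuous $\Pi$-equivariant map
\[
 X\longrightarrow W\otimes\R^{2M+1+j}\subset W\otimes\CC^{M+j}.
\]
By Theorem~\ref{thm:BU}, the function \eqref{eq:test} is constant for some $w$. For this $w$, the map $\Phi\circ v_w$ is constant, and $|w_a(g)|=1$ for all $a$ and $g$.

Suppose that $g$ and $g'$ first differ in coordinate $a$. Then $w_b(g')=w_b(g)$ for $b<a$, and $w_a(g')=-w_a(g)$. Hence
\[
 |v_w(g)-v_w(g')|\ge2\cdot3^{-a}-2\sum_{b>a}3^{-b}>0.
\]
So the $2^j$ points $v_w(g)$ are distinct.
\end{proof}

\begin{theorem}\label{thm:growth}
If $j\ge1$ and $n+1\ge2^{j+1}(j+1)^2$, then $\kappa(n)\ge2^{j-1}$. Consequently, for every $n\ge2$,
\[
 \beta(n)\ge\kappa(n)>\frac n{8(\log_2n)^2}.
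\]
\end{theorem}

\begin{proof}
Let $f:\RP^n\to\Sph^n$ be continuous, and put $M=\lfloor(n+1)/2\rfloor\ge2^j(j+1)^2$. Using the inclusions $\R^{2M}\subset\R^{n+1}\subset\R^{2M+1}$, define
\[
 \Phi(v)=|v|\,f([v])\quad(v\ne0),\qquad\Phi(0)=0.
\]
Proposition~\ref{prop:even} gives $2^j$ distinct vectors with the same image. They have the same length, which must be positive. They therefore determine at least $2^{j-1}$ distinct lines, all in one fiber of $f$.

For $n\ge15$, take the largest admissible $j$. Then $2^{j+2}\le n<2^{j+2}(j+2)^2$, and so
\[
 2^{j-1}>\frac n{8(j+2)^2}\ge\frac n{8(\log_2n)^2}.
\]
For $2\le n\le14$, the last expression is less than $1$. Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:growth} gives at least $8$ barycentric hyperplanes for $n\ge799$, and at least $16$ for $n\ge2303$. In the special dimensions $n=2^l-2$, the bound $n/2+1$ of \cite{Kar11} remains stronger.
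\end{remark}

\begin{remark}[Affine diameters]
By \cite[Theorem~2.4]{Kar11}, every strictly convex body in $\R^n$ has an interior point on at least $\kappa(n)$ affine diameters. So Theorem~\ref{thm:growth} gives the same almost linear bound for this second problem of Gr\"unbaum \cite[\S6.5]{Gru63}.
\end{remark}

\section{A uniform seven-cut theorem}\label{sec:seven}

In this section $n\ge4$ and $S=\Sph^{n-1}$. Assuming that no point carries seven barycentric hyperplanes, we will build a nowhere-zero vector field from the local minima of the functions $f_p$. We begin by deciding which minima to use.

\subsection{The principal component of an odd function}

Let $\mathcal F$ be the set of odd $C^1$ functions on $S$ with finitely many critical points, with the $C^1$ topology.

\begin{definition}
For $f\in\mathcal F$, a component $\Omega$ of $\{f<0\}$ is \emph{principal} if $\overline\Omega\cap(-\overline\Omega)$ contains a regular point of $f$.
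\end{definition}

\begin{lemma}\label{lem:principal}
Every $f\in\mathcal F$ has exactly one principal component $\Omega(f)$. The set $\{(f,u):u\in\Omega(f)\}$ is open in $\mathcal F\times S$.
\end{lemma}

\begin{proof}
Let $S'$ be obtained from $S$ by deleting the critical points at which $f=0$. Since $\dim S\ge3$, the manifold $S'$ is connected and simply connected. The set $Z=S'\cap\{f=0\}$ is a $C^1$ hypersurface, closed in $S'$. Each component of $Z$ borders exactly one component of $\{f<0\}$ and one of $\{f>0\}$.

Form the graph whose vertices are the components of $\{f\ne0\}$ and whose edges are the components of $Z$. It has finitely many vertices, since each contains a local extremum of $f$. It is connected because $S'$ is. A cycle would give a loop in $S'$ crossing some component of $Z$ transversally exactly once. This is impossible, because a null-homotopic loop has intersection number zero modulo $2$. Hence the graph is a finite tree.

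The antipodal map induces an involution of this tree that fixes no vertex. The fixed set of an involution of a finite tree is nonempty and connected, so here it is the midpoint of one edge. Thus exactly one edge joins a vertex to its antipode. The negative end of that edge is the unique principal component.

For openness, let $u\in\Omega(f)$. Choose a short smooth arc across this edge, from $u_-\in\Omega(f)$ to $u_+\in-\Omega(f)$, along which $f$ has positive derivative. Choose a compact connected set $C\subset\Omega(f)$ containing $u_-$, $-u_+$, and a neighborhood of $u$.

If $g\in\mathcal F$ is close to $f$, then $C$ lies in a component $\Omega'$ of $\{g<0\}$, and $g$ has positive derivative along the arc. The arc runs from $\Omega'$ to $-\Omega'$ and contains exactly one zero of $g$, which is a regular point. Therefore $\Omega'=\Omega(g)$, and $C\subset\Omega(g)$.
\end{proof}

\subsection{Local minima in the principal component}

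Throughout this subsection we assume that
\begin{equation}\label{eq:six}
 \#\mathcal B_K(p)\le6\qquad\text{for every }p\in\inte K.
\end{equation}
Then $f_p\in\mathcal F$. Put $\Omega_p=\Omega(f_p)$, and let $\Lambda_p$ be the finite nonempty set of local minima of $f_p$ in $\Omega_p$.

These minima are isolated critical points, so they are strict. Fix a sufficiently small closed ball about $u\in\Lambda_p$. For $p'$ near $p$, this ball lies in $\Omega_{p'}$ by Lemma~\ref{lem:principal}, and $f_{p'}$ attains its minimum over the ball in the interior. Thus
\begin{equation}\label{eq:lsc}
 \lim_{p'\to p}\operatorname{dist}(u,\Lambda_{p'})=0\qquad\text{for every }u\in\Lambda_p.
\end{equation}
In particular, $\#\Lambda_p$ is lower semicontinuous, and
\[
 T:=\{p\in\inte K:\#\Lambda_p\ge3\}
\]
is open. The next two lemmas treat the complement of $T$ and its closure.

\begin{lemma}\label{lem:measure}
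There is a weakly continuous family of probability measures $\mu_p$ on $S$, indexed by $p\in\inte K\setminus T$, such that $\mu_p$ is supported in $\Lambda_p$.
\end{lemma}

\begin{proof}
The set where $\#\Lambda_p=1$ is closed in $\inte K$. On it, the unique element $\xi(p)\in\Lambda_p$ is continuous by \eqref{eq:lsc}, and we put $\mu_p=\delta_{\xi(p)}$. Extend $\xi$ to a continuous map $\inte K\to\R^n$. If $\Lambda_p=\{x,y\}$ with $x\ne y$, put
\[
 \mu_p=\frac{|y-\xi(p)|\,\delta_x+|x-\xi(p)|\,\delta_y}{|x-\xi(p)|+|y-\xi(p)|}.
\]
Near a point with $\#\Lambda_p=2$, the unordered pair varies continuously on $\inte K\setminus T$, by \eqref{eq:lsc}. Hence so does the measure. For all $p'\notin T$ we also have
\[
 \int|u-\xi(p')|\,d\mu_{p'}(u)\le2\operatorname{dist}\bigl(\xi(p'),\Lambda_{p'}\bigr).
\]
If $\#\Lambda_p=1$, the right-hand side tends to zero as $p'\to p$. This gives continuity at the remaining points.
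\end{proof}

\begin{lemma}\label{lem:contractible}
If $p\in\overline T\cap\inte K$ and $\ell\le0$, then every component of $\{f_p<\ell\}$ is contractible.
\end{lemma}

\begin{proof}
First let $p\in T$. Choose disjoint small closed balls about three points of $\Lambda_p$, and a compact connected subset of $\Omega_p$ containing the balls. These choices show that every continuous function $\varphi$ uniformly close to $f_p$ has three local minima in one component of $\{\varphi<0\}$. Now let $p\in\overline T\cap\inte K$. By Lemma~\ref{lem:morse}, $f_p$ is then a uniform limit of odd Morse functions $\varphi$ that have this property and at most ten critical points.

For such a $\varphi$, joining the three minima below level zero requires at least two critical points of index one with negative values. These five points and their antipodes exhaust the critical set. So below level zero only three $0$-handles and two $1$-handles are attached, and each $1$-handle joins different components. It follows that every component of $\{\varphi\le c\}$ is contractible, for every regular value $c<0$.

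Let $C$ be a compact connected subset of a component $\Omega$ of $\{f_p<\ell\}$. Choose $\eps>0$ with $f_p<\ell-3\eps$ on $C$. Take $\varphi$ as above with $\|\varphi-f_p\|_\infty<\eps$, and a regular value $c\in(\ell-2\eps,\ell-\eps)$ of $\varphi$. Then
\[
 C\subset\{\varphi\le c\}\subset\{f_p<\ell\},
\]
so $C$ lies in a contractible subset of $\Omega$. All homotopy groups of the manifold $\Omega$ therefore vanish, and $\Omega$ is contractible.
\end{proof}

We also need contractions that depend continuously on $p$.

\begin{lemma}\label{lem:selection}
Let $Y\subset\R^n$ be compact, and let $\mathcal O\subset Y\times S$ be an open set whose fibers $\mathcal O_p$ are nonempty and contractible. There are continuous maps $\sigma:Y\to S$ and $\eta:\mathcal O\times[0,1]\to S$ such that
\[
 \eta(p,u,t)\in\mathcal O_p,\qquad\eta(p,u,0)=u,\qquad\eta(p,u,1)=\sigma(p).
\]
\end{lemma}

\begin{proof}
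We use Michael's selection theorem \cite[Theorem~1.2]{Michael} in the following form. Consider a lower semicontinuous set-valued map from a metrizable space of dimension at most $k+1$ to a complete metric space. Suppose its values are nonempty, closed, and $k$-connected, and form an equi-locally $k$-connected family. Then every continuous selection on a closed subset extends to the whole space.

The space $\mathcal O$ is completely metrizable. Since it is open in $Y\times S$, the map $p\mapsto\{p\}\times\mathcal O_p$ is lower semicontinuous, and its values are closed in $\mathcal O$. They are equi-locally $k$-connected for every $k$, because $\mathcal O$ has a basis of products of open subsets of $Y$ with balls in $S$.

Apply the theorem on $Y$ to obtain $\sigma$. Then apply it to $(p,u,t)\mapsto\{p\}\times\mathcal O_p$ on $\mathcal O\times[0,1]$, with the prescribed values at $t=0$ and $t=1$, to obtain $\eta$.
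\end{proof}

\subsection{The seven-cut theorem}

\begin{theorem}\label{thm:seven}
Let $n\ge4$. For every convex body $K\subset\R^n$, there is $p\in\inte K$ with $\#\mathcal B_K(p)\ge7$.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:six} holds, and translate $K$ so that $0\in\inte K$.

\medskip\noindent
\textbf{Step 1: control near the boundary.}
Let $b=\max|f_0|<\frac12\vol(K)$. The hyperplanes leaving volume at least $\frac12\vol(K)-b$ on each side form a compact subset of $\mathcal A_K$. Let $C\subset\inte K$ be its image under $\Gamma_K$. For $p\notin C$, the function $f_p$ has no critical value in $[-b,b]$.

Choose $\lambda\in(0,1)$ so that $B:=\lambda K$ contains $C$ in its interior. Choose a continuous function $\ell:B\to[-b,0]$ equal to $0$ on $C$ and to $-b$ on $\partial B$. For $p\in B$, set
\[
 \mathcal O_p:=\Omega_p\cap\{f_p<\ell(p)\}.
\]
By Lemma~\ref{lem:principal}, these are the fibers of an open subset of $B\times S$.

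For each $p$, either $\ell(p)=0$, or $f_p$ has no critical value in $[\ell(p),0]$. Hence $\Lambda_p\subset\mathcal O_p$. Also $\mathcal O_p$ is connected: in the second case, a descending pseudo-gradient flow pushes any path in $\Omega_p$ into $\mathcal O_p$ and maps $\mathcal O_p$ into itself. Thus $\mathcal O_p$ is a component of $\{f_p<\ell(p)\}$.

If $\ip pu\le0$, inclusion of halfspaces gives $f_p(u)\ge f_0(u)\ge-b$. So $\ip pu>0$ whenever $p\in\partial B$ and $u\in\mathcal O_p$. Define
\[
 \mathcal N:=\bigl\{(p,v)\in B\times\R^n:\ v\ne0,\ \text{and }\ip pv>0\text{ if }p\in\partial B\bigr\},
\]
an open subset of $B\times\R^n$. Since $f_p$ is odd, $\mathcal O_p$ contains no antipodal pair. Therefore
\begin{equation}\label{eq:two}
 \bigl(p,\,sx+(1-s)y\bigr)\in\mathcal N\qquad\text{for all }x,y\in\mathcal O_p,\ s\in[0,1].
\end{equation}

\medskip\noindent
\textbf{Step 2: two vector fields.}
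On the closed set $B\setminus T$, define the continuous field
\[
 v(p):=\int u\,d\mu_p(u),
\]
with $\mu_p$ from Lemma~\ref{lem:measure}. Each $\mu_p$ is supported on at most two points of $\mathcal O_p$. By \eqref{eq:two}, the graph of $v$ lies in $\mathcal N$.

Let $Y$ be the closure of $T\cap B$. By Lemma~\ref{lem:contractible}, $\mathcal O_p$ is contractible for $p\in Y$. Lemma~\ref{lem:selection} supplies $\sigma$ and $\eta$ over $Y$, and the graph of $\sigma$ also lies in $\mathcal N$.

\medskip\noindent
\textbf{Step 3: gluing.}
The sets $B\setminus T$ and $Y$ cover $B$ and meet in the compact set $Y_0=Y\setminus T$. Define
\[
 \Psi(p,t):=\int\eta(p,u,t)\,d\mu_p(u),\qquad(p,t)\in Y_0\times[0,1].
\]
This map is continuous. Indeed, $\eta$ is bounded, it is uniformly continuous near $\{p\}\times\Lambda_p\times[0,1]$, and $\mu_{p'}$ converges weakly to $\mu_p$ as $p'\to p$. We have $\Psi(p,0)=v(p)$ and $\Psi(p,1)=\sigma(p)$. Each $\Psi(p,t)$ is a convex combination of at most two points of $\mathcal O_p$, so $(p,\Psi(p,t))\in\mathcal N$.

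By Tietze's theorem, extend $\Psi$ continuously to $Y\times[0,1]$ with $\Psi(\cdot,1)=\sigma$ on all of $Y$. Since $\mathcal N$ is open, there is an open neighborhood $Y_1$ of $Y_0$ in $Y$ such that $(p,\Psi(p,t))\in\mathcal N$ for all $p\in Y_1$ and all $t$. Choose a continuous $\theta:Y\to[0,1]$ equal to $0$ on $Y_0$ and to $1$ outside $Y_1$. Then
\[
 \widetilde v(p):=\begin{cases}v(p),&p\in B\setminus T,\\ \Psi(p,\theta(p)),&p\in Y,\end{cases}
\]
is a continuous field on $B$ whose graph lies in $\mathcal N$.

On $\partial B$ we have $\ip p{\widetilde v(p)}>0$, so the linear homotopy from $\widetilde v$ to the identity has no zero there. Hence $\widetilde v$ has Brouwer degree one at $0$ and must vanish somewhere in $B$. This contradicts the definition of $\mathcal N$.
\end{proof}

\begin{corollary}\label{cor:six}
Conjecture~\ref{conj} holds for all $n\le6$.
\end{corollary}

\begin{proof}
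The cases $n=2,3$ are in \cite{PTW}, and $n=4$ is in \cite{JZ}. For $n=5,6$, apply Theorem~\ref{thm:seven}.
\end{proof}

\begin{remark}
The hypothesis $n\ge4$ is used only in Lemma~\ref{lem:principal}, where a sphere with finitely many punctures must be simply connected. The specific bound six is needed in Lemma~\ref{lem:contractible}. With seven critical pairs, the count there no longer excludes further handles below level zero. For this reason the argument does not reach Conjecture~\ref{conj} in dimension seven.
\end{remark}

\begin{thebibliography}{WXY26}

\bibitem[Ast80]{Astey}
L.~Astey, Geometric dimension of bundles over real projective spaces, \emph{Quart. J. Math. Oxford} (2) 31 (1980), 139--155.

\bibitem[BK16]{BK}
P.~V.~M. Blagojevi\'c and R.~Karasev, Local multiplicity of continuous maps between manifolds, arXiv:1603.06723.

\bibitem[Cra22]{Crabb}
M.~C. Crabb, Borsuk--Ulam theorems for elementary abelian 2-groups, arXiv:2201.09564.

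\bibitem[Dav84]{Davis}
D.~M. Davis, A strong nonimmersion theorem for real projective spaces, \emph{Ann. of Math.} (2) 120 (1984), 517--528.

\bibitem[Dri74]{Dri}
V.~G. Drinfeld, Elliptic modules, \emph{Math. USSR-Sb.} 23 (1974), 561--592.

\bibitem[Gro10]{Gro}
M.~Gromov, Singularities, expanders and topology of maps. Part 2, \emph{Geom. Funct. Anal.} 20 (2010), 416--526.

\bibitem[Gr\"u61]{Gru61}
B.~Gr\"unbaum, On some properties of convex sets, \emph{Colloq. Math.} 8 (1961), 39--42.

\bibitem[Gr\"u63]{Gru63}
B.~Gr\"unbaum, Measures of symmetry for convex sets, in \emph{Convexity}, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, 233--270.

\bibitem[HKR00]{HKR}
M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel, Generalized group characters and complex oriented cohomology theories, \emph{J. Amer. Math. Soc.} 13 (2000), 553--594.

\bibitem[Hun90]{Hung}
N.~H.~V. Hung, The mod 2 equivariant cohomology algebras of configuration spaces, \emph{Pacific J. Math.} 143 (1990), 251--286.

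\bibitem[JZ26]{JZ}
X.~Jiao and H.~Zhu, Barycentric cuts at maximal depth and a five-cut theorem, arXiv:2608.01721.

\bibitem[Kar10]{Kar10}
R.~N. Karasev, Multiplicity of continuous maps between manifolds, arXiv:1002.0660.

\bibitem[Kar11]{Kar11}
R.~N. Karasev, Geometric coincidence results from multiplicity of continuous maps, arXiv:1106.6176.

\bibitem[Mic56]{Michael}
E.~Michael, Continuous selections. II, \emph{Ann. of Math.} (2) 64 (1956), 562--580.

\bibitem[MTY24]{MTY}
S.~Myroshnychenko, K.~Tatarko, and V.~Yaskin, Answers to questions of Gr\"unbaum and Loewner, arXiv:2404.15188.

\bibitem[Par12]{Pardon}
J.~Pardon, Concurrent normals to convex bodies and spaces of Morse functions, \emph{Math. Ann.} 352 (2012), 55--71.

\bibitem[PTW22]{PTW}
Z.~Pat\'akov\'a, M.~Tancer, and U.~Wagner, Barycentric cuts through a convex body, \emph{Discrete Comput. Geom.} 68 (2022), 1133--1154.

\bibitem[VV78]{VV}
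P.~Valabrega and G.~Valla, Form rings and regular sequences, \emph{Nagoya Math. J.} 72 (1978), 93--101.

\bibitem[WXY26]{WXY}
S.~Wang, G.~Xiong, and K.~Yang, A complete solution to the Gr\"unbaum--Loewner centroid problems, arXiv:2606.19865.

\end{thebibliography}
\end{document}
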